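# Sharp Rates for Strategy-Proofness in the Large

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study how much an agent can gain by misreporting to an anonymous mechanism when the other $n-1$ reports are i.i.d. For finite type spaces, Azevedo and Budish bounded this gain by $O(n^{-1/2+\epsilon})$ for envy-free mechanisms. For the larger class of mechanisms that are envy-free but for tie-breaking, their bound is $O(n^{-1/4+\epsilon})$.

We determine the worst-case gain in both classes exactly, for every $n$ and every prior. The value with tie-breaking is the average of the envy-free values over the market sizes $1,\dots,n$. Both are therefore of order $n^{-1/2}$, and tie-breaking asymptotically costs a factor of exactly two.

We then allow arbitrary type spaces and measure the root mean square gain. With $K$ outcomes, its worst-case order for envy-free mechanisms is $\min\{1,\sqrt{(\ln K)/n}\}$. With tie-breaking it is $\min\{1,\,K^{1/4}n^{-1/2},\,((\ln K)/n)^{1/3}\}$, up to powers of $\ln n$.

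## I. Introduction

Many mechanisms used to assign goods, school seats and courses can be manipulated. Examples include the pseudo-market [2], the probabilistic serial mechanism [3], and approximate competitive equilibrium from equal incomes (approximate CEEI) [4]. A standard defense, going back to Roberts and Postlewaite [5], is that manipulation is worth little in a large market. Applying this defense to an actual market requires knowing how large the market must be.

Azevedo and Budish [1] gave a general answer. They call a mechanism *strategy-proof in the large* if the gain from misreporting against any full-support i.i.d. distribution of reports tends to zero. They proved that envy-freeness (EF) implies this property. So does the weaker condition of being *envy-free but for tie-breaking* (EF-TB), under which an agent may envy only those who drew a better lottery number. The weaker condition is the one that covers approximate CEEI.

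For a fixed finite type space and a fixed full-support prior, their Theorem 1 gives the rate $n^{-1/2+\epsilon}$ under EF and $n^{-1/4+\epsilon}$ under EF-TB, for every $\epsilon>0$. This leaves two questions. Does a tie-breaking lottery really square the required market size? And what remains true when there are more types than agents, as in course allocation?

Much of the related literature treats particular mechanisms. Kojima and Manea [6] and Che and Kojima [7] study the probabilistic serial mechanism, and Peysakhovich and Kroer [8] study competitive equilibrium with divisible goods. Recent guarantees for specific assignment mechanisms appear in [9], [10]. Jackson and Kremer [11] relate asymptotic envy-freeness to approximate implementation. The order $n^{-1/2}$ for the influence of one agent is classical [12], and suggests the envy-free exponent. We know of no improvement of the exponent $1/4$ for the EF-TB class.

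Our first contribution answers the first question in the negative. We give an exact formula for the worst-case gain, which shows that the EF-TB exponent is $1/2$.

Our second contribution is a guarantee that does not depend on the type space. No bound can then hold for every single misreport, so we bound the root mean square gain. We determine its worst-case order up to constants for EF, and up to powers of $\ln n$ for EF-TB. Here the classes separate: the dependence on the number of outcomes is logarithmic without tie-breaking, and initially polynomial with it.

Section II sets up the model and Section III states the results. Section IV explains the tools. Sections V and VI prove the upper and lower bounds, and the appendices prove the remaining lemmas.

## II. Preliminaries

An *environment* consists of a finite outcome set $X$, a standard Borel type space $T$, a prior $m$ on $T$, and a measurable map $t\mapsto u_t\in[0,1]^X$. A lottery is a probability vector $x$ on $X$, and type $t$ values it at $\langle u_t,x\rangle$.

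There are $n\ge2$ agents. Agent $i$ reports $t_i\in T$ and draws an independent uniform lottery number $\ell_i\in[0,1]$. A *mechanism* measurably maps the pairs $(t_i,\ell_i)$ to lotteries $x_1,\dots,x_n$. It is anonymous: permuting the pairs permutes the lotteries in the same way. Following [1], the mechanism is EF-TB if, at every input,
$$\langle u_{t_i},x_i\rangle\ge\langle u_{t_i},x_j\rangle\qquad\text{whenever }\ell_i\ge\ell_j .$$
It is EF if it ignores the lottery numbers and this inequality holds for all $i,j$. Our upper bounds use only these marginal lotteries, so they hold under any joint feasibility constraint.

Let $\phi(s)$ be the expected lottery of an agent who reports $s$ when the other reports are i.i.d. from $m$. The *gain* of type $t$ from reporting $s$ is
$$\gamma(t,s)=\langle u_t,\phi(s)-\phi(t)\rangle .$$

Draw all $n$ reports from $m$ and list the agents in increasing order of lottery number. Write $\tau_i$ and $y_i$ for the report and the lottery of the agent of rank $i$. The $\tau_i$ are i.i.d. from $m$, and EF-TB gives
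$$\langle u_{\tau_i},y_i\rangle\ge\langle u_{\tau_i},y_j\rangle\qquad(j<i).\tag{1}$$
Under EF this holds for all $i,j$. By anonymity, every bounded measurable $h:T\to\mathbb R^X$ satisfies
$$\frac1n\sum_{i=1}^n\mathbb E\langle h(\tau_i),y_i\rangle=\int\langle h(s),\phi(s)\rangle\,m(ds).\tag{2}$$
Conversely, a rule $(\tau_i)\mapsto(y_i)$ that satisfies (1) at every profile defines an EF-TB mechanism. If two lottery numbers tie, it gives everyone the same fixed outcome.

*Notation:* We write $[n]=\{1,\dots,n\}$, $a\wedge b=\min\{a,b\}$ and $a_+=\max\{a,0\}$. The constants $C$ and those implicit in $\lesssim$, $\gtrsim$ and $\asymp$ are absolute.

## III. Main results

### A. The gain from a fixed misreport

Fix distinct types $t,s$ with positive probabilities $m(t),m(s)$. Define
$$W_i=\frac{\mathbb 1\{\tau_i=s\}}{m(s)}-\frac{\mathbb 1\{\tau_i=t\}}{m(t)},\qquad U_k=\sum_{i=1}^kW_i,\qquad \sigma^2=\frac1{m(t)}+\frac1{m(s)} .$$
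The $W_i$ are i.i.d. with mean zero and variance $\sigma^2$. Put
$$g_k=\frac1k\,\mathbb E(U_k)_+,\qquad \bar g_n=\frac1n\sum_{k=1}^ng_k .$$

**Theorem 1 (Exact worst case).**

1. Every EF mechanism satisfies $\gamma(t,s)\le g_n$.
2. Every EF-TB mechanism satisfies $\gamma(t,s)\le\bar g_n$.
3. Both bounds are attained whenever there are outcomes $o_1,o_0$ with $u_t(o_1)=1$, $u_t(o_0)=0$ and $u_s(o_1)\ge u_s(o_0)$.

**Corollary 1.** For every $n$,
$$\frac{\sigma}{2\sqrt{3n+\sigma^2}}\le g_n\le\bar g_n\le1\wedge\frac{\sigma}{\sqrt n}.$$
For a fixed prior, as $n\to\infty$,
$$g_n\sim\frac{\sigma}{\sqrt{2\pi n}},\qquad \bar g_n\sim\frac{2\sigma}{\sqrt{2\pi n}} .$$

In particular, if every type has probability at least $m_{\min}$, no misreport to any EF-TB mechanism gains more than $\sqrt{2/(n\,m_{\min})}$. The market size needed for a gain of at most $\epsilon$ grows as $\epsilon^{-2}$, where the bound of [1] requires roughly $\epsilon^{-4}$.

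### B. Arbitrary type spaces

By Corollary 1, a report with $0<m(s)\le1/n$ can gain $1/4$, even under EF. A guarantee that is uniform over type spaces must therefore discount rare reports. We use the root mean square gain
$$\mathcal G=\Big(\iint\gamma(t,s)_+^2\,m(dt)\,m(ds)\Big)^{1/2}.$$
At most a fraction $\mathcal G^2/\epsilon^2$ of the pairs $(t,s)$ gain more than $\epsilon$. Also, suppose each type draws its misreport from a density of its choice that is bounded by $\chi$ relative to $m$. By Cauchy–Schwarz, the ex ante gain is then at most $\sqrt\chi\,\mathcal G$.

For $K\ge2$, let $\mathcal G_{\rm EF}(n,K)$ and $\mathcal G_{\rm TB}(n,K)$ be the suprema of $\mathcal G$ over all environments with at most $K$ outcomes, and over all EF or EF-TB mechanisms respectively. Define
$$\rho(n,K)=1\wedge\frac{K^{1/4}}{\sqrt n}\wedge\Big(\frac{\ln K}{n}\Big)^{1/3}.$$

**Theorem 2 (Upper bounds).**

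1. $\mathcal G_{\rm EF}(n,K)\lesssim\sqrt{(\ln K)/n}$.
2. $\mathcal G_{\rm TB}(n,K)\lesssim((\ln K)/n)^{1/3}$.
3. $\mathcal G_{\rm TB}(n,K)\lesssim K^{1/4}n^{-1/2}\ln^{9/4}(Kn)$. More precisely, every EF-TB mechanism with at most $K$ outcomes satisfies, for $0<\epsilon\le1$,
$$(m\otimes m)\{\gamma>\epsilon\}\lesssim\frac{\sqrt K\,\ln^{7/2}(Kn)}{n\epsilon^2}.\tag{3}$$

**Theorem 3 (Lower bounds).**

1. $\mathcal G_{\rm EF}(n,K)\gtrsim1\wedge\sqrt{(\ln K)/n}$.
2. $\mathcal G_{\rm TB}(n,K)\gtrsim K^{1/4}n^{-1/2}\wedge n^{-1/3}$.
3. $\mathcal G_{\rm TB}(n,K)\gtrsim\rho(n,K)/\ln^{1/3}n$.

**Corollary 2.** For all $n,K\ge2$,
$$\mathcal G_{\rm EF}(n,K)\asymp1\wedge\sqrt{\frac{\ln K}n},\qquad \frac{\rho(n,K)}{\ln^{1/3}n}\lesssim\mathcal G_{\rm TB}(n,K)\lesssim\rho(n,K)\ln^{9/4}n .$$

This follows from the two theorems and $\mathcal G\le1$. For the last inequality, use $\ln(Kn)\le2\ln n$ when $K\le n$. When $K>n$, use $K^{1/4}n^{-1/2}\ge K^{1/12}n^{-1/3}\gtrsim((\ln K)/n)^{1/3}$.

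For a fixed outcome set the exponent is thus $1/2$ in both classes, even with a continuum of types. If $K$ grows polynomially and is at least $n^{2/3}$, the EF-TB exponent is $1/3$. Table I collects the results.

| Worst-case gain | EF | EF-TB |
|---|---|---|
| Fixed finite prior, bound of [1] | $O(n^{-1/2+\epsilon})$ | $O(n^{-1/4+\epsilon})$ |
| Fixed misreport (Theorem 1) | $g_n\sim\sigma/\sqrt{2\pi n}$ | $\bar g_n\sim2\sigma/\sqrt{2\pi n}$ |
| Root mean square, any prior (Corollary 2) | $\asymp1\wedge\sqrt{(\ln K)/n}$ | $\rho(n,K)$, up to powers of $\ln n$ |

*Table I. Worst-case gains from misreporting.*

We do not determine the logarithmic factors in $\mathcal G_{\rm TB}$. Our extremal mechanisms are tailored to the prior and need not be efficient. They show the limits of what the fairness conditions imply, and particular mechanisms may do better.

## IV. Ideas behind the analysis

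### A. Fluctuations

The best lottery that type $t$ sees at or below a given rank can only improve with the rank. This monotonicity reduces the gain to the maximum of the random walk $U_k$, whose mean is known exactly.

**Lemma 1 (Kac [13]; see also Spitzer [14]).** If $U_k$ is a random walk with integrable i.i.d. steps and $U_0=0$, then
$$\mathbb E\max_{0\le k\le n}U_k=\sum_{k=1}^n\frac1k\,\mathbb E(U_k)_+ .$$

For general type spaces we need a standard maximal inequality. It follows from symmetrization and the bound on the maximum of finitely many sub-Gaussian variables [15].

**Lemma 2.** If $Y_1,\dots,Y_w$ are bounded i.i.d. vectors in $\mathbb R^d$, then
$$\mathbb E\Big\|\sum_{i=1}^w(Y_i-\mathbb EY_i)\Big\|_\infty\le\sqrt{8w\ln(2d)\,\mathbb E\|Y_1\|_\infty^2}.$$

### B. Bias

The envy of a block of $w$ agents toward the block just below is a plug-in estimate of the gain, with the prior replaced by empirical distributions. By (1) this estimate is never positive, so the gain is at most the size of its bias. Comparing agents with nearby lottery numbers goes back to [1].

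The bias has a part of order $w/n$, from the difference in rank. It has a second part because the lotteries depend on the same reports that form the empirical distributions. Lemma 2 bounds the second part by $\sqrt{(\ln K)/w}$, which gives the exponent $1/3$.

To do better, we compare the biases at scales $w$ and $2w$ and sum over dyadic scales, as in the inverse theorems of approximation theory [16]. The next lemma is the main step. It says that two blocks can respond differently to the same sampling error only if the no-envy constraints between them and a third block have slack.

**Lemma 3 (Comparison of blocks).** Let $B,B',S,R$ be disjoint index sets of size $w$, carrying i.i.d. types $\tau_i\sim m$. Let $\kappa:T\times T\to\{0,1\}$ and $a,b:T\to[0,1]^d$ be measurable, with $d\ge2$. Let $\xi_j$ $(j\in B\cup B')$ and $\zeta_i$ $(i\in R)$ be random vectors of $\ell_1$-norm at most one, which may depend on all the types. Assume that
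$$\delta_{ji}:=\langle a(\tau_i),\xi_j\rangle+\langle b(\tau_j),\zeta_i\rangle\ge0\qquad(j\in B\cup B',\ i\in R).$$
Set $\eta_j=1$ on $B$ and $\eta_j=-1$ on $B'$, and define
$$e(s)=\sum_{i\in S}\Big(\kappa(\tau_i,s)a(\tau_i)-\int\kappa(t,s)a(t)\,m(dt)\Big).$$
Then, for $0<\mu\le1$,
$$\Big|\mathbb E\sum_{j\in B\cup B'}\eta_j\langle e(\tau_j),\xi_j\rangle\Big|\le\mu\sum_{j\in B\cup B'}\sum_{i\in R}\mathbb E[\kappa(\tau_i,\tau_j)\delta_{ji}]+\frac{Cw\sqrt d\,\ln^{3/2}(2dw)}{\mu}.$$

### C. Lower bounds

The mechanisms behind Theorem 3 split the ranks into blocks and slightly penalize the types that are over-represented in each block. Each block must be treated better than the one below, so smaller penalties allow more blocks. A Hadamard matrix provides about $K$ outcomes that realize every pattern of penalties of size $K^{-1/2}$. This allows about $\sqrt K$ blocks and produces the factor $K^{1/4}$.

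## V. Proofs of the upper bounds

### A. A fixed misreport

We prove parts 1 and 2 of Theorem 1. By (2),
$$n\,\gamma(t,s)=\mathbb E\sum_{i=1}^nW_i\langle u_t,y_i\rangle.\tag{4}$$
Let $V_i$ be the maximum of $\langle u_t,y_j\rangle$ over the $j\le i$ with $\tau_j\in\{t,s\}$, and let $V_i=0$ if there are none. Then $0\le V_1\le\dots\le V_n\le1$.

If $\tau_i=t$, then (1) gives $\langle u_t,y_i\rangle=V_i$. If $\tau_i=s$, then $W_i>0$ and $\langle u_t,y_i\rangle\le V_i$. Otherwise $W_i=0$. Each set $\{i:V_i>v\}$ is a final segment of $[n]$, so
$$\sum_iW_i\langle u_t,y_i\rangle\le\sum_iW_iV_i=\int_0^1\sum_{i:V_i>v}W_i\,dv\le\max_{0\le k\le n}(U_n-U_k).$$
By time reversal and Lemma 1, the right side has mean $n\bar g_n$. This proves part 2.

Under EF we may replace every $V_i$ by $V_n$. The sum is then at most $U_nV_n\le(U_n)_+$, which proves part 1. ∎

*Proof of Corollary 1.* We have $g_k\le\mathbb E(W_1)_+=1$ and $g_k=\mathbb E|U_k|/(2k)\le\sigma/(2\sqrt k)$. Since $\sum_{k\le n}k^{-1/2}\le2\sqrt n$, this gives $\bar g_n\le1\wedge\sigma/\sqrt n$. Lemma 1 gives $g_n\le\bar g_n$. The lower bound is Lemma 5 of Appendix A with $v=c=\sigma^2$.

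The central limit theorem and uniform integrability give $g_k\sim\sigma/\sqrt{2\pi k}$. Averaging over $k\le n$ gives the asymptotics of $\bar g_n$. ∎

### B. The bias identity

Fix an EF-TB mechanism and a measurable $\kappa:T\times T\to[0,1]$. Put
$$p=\iint\kappa\,dm\,dm,\qquad\Gamma=\iint\kappa\gamma\,dm\,dm,$$
and let $\|\kappa\|_2$ be the norm in $L^2(m\otimes m)$.

To avoid boundary terms we extend the ranks to $\mathbb Z$. Add an outcome $*$ that every type values at one, so that there are $d\le K+1$ outcomes. Give the new ranks independent types from $m$. Let $y_i$ be the zero vector for $i\le0$ and the point mass at $*$ for $i>n$. Then (1) holds for all integers $j<i$.

Let $z_i$ be the coordinatewise product of $u_{\tau_i}$ and $y_i$, and let $\mathbf 1$ be the all-ones vector. Both $y_i$ and $z_i$ have $\ell_1$-norm at most one, and
$$\Delta_{ji}:=\langle u_{\tau_i},y_i-y_j\rangle=\langle u_{\tau_i},-y_j\rangle+\langle\mathbf 1,z_i\rangle .\tag{5}$$
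For $i\ne j$ define
$$\begin{aligned}
D(j,i)&=\mathbb E[\kappa(\tau_i,\tau_j)\Delta_{ji}],\\
N'(j,i)&=\mathbb E\Big\langle\kappa(\tau_i,\tau_j)u_{\tau_i}-\int\kappa(t,\tau_j)u_t\,m(dt),\,-y_j\Big\rangle,\\
N''(j,i)&=\mathbb E\Big[\Big(\kappa(\tau_i,\tau_j)-\int\kappa(\tau_i,s)\,m(ds)\Big)\langle\mathbf 1,z_i\rangle\Big],
\end{aligned}$$
and $N=N'+N''$. We have $D(j,i)\ge0$ for $j<i$. The vectors $y_i,z_i$ are deterministic outside $[n]$. Hence $N'(j,i)=0$ unless $j\in[n]$, and $N''(j,i)=0$ unless $i\in[n]$. By (5),
$$D(j,i)=\alpha_i-\beta_j+N(j,i),\tag{6}$$
where
$$\alpha_i=\mathbb E\int\kappa(\tau_i,s)\langle u_{\tau_i},y_i\rangle\,m(ds),\qquad\beta_j=\mathbb E\int\kappa(t,\tau_j)\langle u_t,y_j\rangle\,m(dt).$$
Equation (2) gives $\sum_{i=1}^n(\beta_i-\alpha_i)=n\Gamma$. Also, $\alpha_i=\beta_i=0$ for $i\le0$, and $\alpha_i=\beta_i=p$ for $i>n$.

For $\Phi\in\{D,N',N'',N\}$, let $\Phi(B,S)$ be the average of $\Phi(j,i)$ over $j\in B$ and $i\in S$. For a block length $w$, let $I_v=\{v+1,\dots,v+w\}$. For integers $c\ge1$ set
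$$\Phi_w(c)=\frac1n\sum_{v\in\mathbb Z}\Phi(I_v,I_{v+cw}),\qquad\Phi_w=\Phi_w(1).$$
These sums have finitely many nonzero terms.

**Lemma 4.** For every integer $w\ge1$,
$$\Gamma+D_w=\frac{pw}{n}+N_w,\qquad|N_w|\lesssim\|\kappa\|_2\sqrt{\frac{\ln K}{w}}.\tag{7}$$

*Proof.* For each lag $h\ge1$, the values of $\alpha$ and $\beta$ above give $\sum_{j\in\mathbb Z}(\alpha_{j+h}-\beta_j)=ph-n\Gamma$. The mean lag between $I_v$ and $I_{v+w}$ is $w$, so (6) gives the identity.

For the estimate, let $S$ have size $w$. For $j\notin S$, condition on $\tau_j$ and use Lemma 2 with $\|y_j\|_1\le1$. For $i\notin S$, do the same with $\tau_i$ and $z_i$. This yields
$$|N'(\{j\},S)|+|N''(S,\{i\})|\lesssim\|\kappa\|_2\sqrt{(\ln K)/w}.\tag{8}$$
Only $j\in[n]$ contribute to $N'_w$, and only $i\in[n]$ contribute to $N''_w$. Each such index lies in $w$ blocks and has weight $1/w$ in each. Hence (8) gives the estimate. ∎

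### C. Parts 1 and 2 of Theorem 2

Take $\kappa=\gamma_+$, so that $\Gamma=\mathcal G^2$ and $p\le\|\kappa\|_2=\mathcal G$.

Under EF, $D(j,i)\ge0$ for all distinct $i,j\in[n]$. Average (6) over these pairs and apply (8) with $w=n-1$. This gives $\mathcal G^2\lesssim\mathcal G\sqrt{(\ln K)/n}$, which is part 1.

Under EF-TB, (7) and $D_w\ge0$ give $\mathcal G\lesssim w/n+\sqrt{(\ln K)/w}$. Taking $w=\lceil n^{2/3}\ln^{1/3}K\rceil$ proves part 2. ∎

### D. Part 3 of Theorem 2

Take $\kappa=\mathbb 1\{\gamma>\epsilon\}$. Then $p$ is the left side of (3), $\|\kappa\|_2=\sqrt p$, and $\Gamma\ge\epsilon p\ge0$. Let $\Lambda=C\sqrt K\ln^{3/2}(Kn)\ge1$, with $C$ a large absolute constant.

*Step 1: adjacent lags.* We claim that for $w\le n$, $c\ge1$ and $0<\mu\le1$,
$$|N_w(c)-N_w(c+1)|\le2\mu\,[D_w(c+1)+D_w(c+2)]+\frac{\Lambda}{\mu w}.\tag{9}$$

For $N'$, apply Lemma 3 with $a(t)=u_t$, $\xi_j=-y_j$, $b\equiv\mathbf 1$, $\zeta_i=z_i$, and
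$$B=I_v,\quad B'=I_{v-w},\quad S=I_{v+cw},\quad R=I_{v+(c+1)w}.$$
Its hypothesis follows from (1) and (5), because $R$ lies above $B\cup B'$. Dividing its conclusion by $w^2$ gives
$$|N'(B,S)-N'(B',S)|\le\mu\,[D(B,R)+D(B',R)]+\frac{\Lambda}{6\mu w}.$$
The left side vanishes unless $B\cup B'$ meets $[n]$, which happens for at most $n+2w\le3n$ values of $v$. Summing over these $v$ and using $D\ge0$, we get
$$|N'_w(c)-N'_w(c+1)|\le\mu\,[D_w(c+1)+D_w(c+2)]+\frac{\Lambda}{2\mu w}.$$

For $N''$, apply Lemma 3 to the transposed kernel, with $a\equiv\mathbf 1$, $\xi_j=z_j$, $b(t)=u_t$, $\zeta_i=-y_i$, and
$$B=I_{v+cw},\quad B'=I_{v+(c+1)w},\quad S=I_v,\quad R=I_{v-w}.$$
Now $\delta_{ji}=\Delta_{ij}\ge0$, because $R$ lies below $B\cup B'$. The same summation gives the same bound for $N''$. Adding the two bounds proves (9).

*Step 2: adjacent scales.* Splitting longer blocks into blocks of length $w$ gives
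$$N_{2w}=\tfrac14\,[N_w(1)+2N_w(2)+N_w(3)],\qquad D_{4w}=\tfrac1{16}\sum_{c=1}^7(4-|c-4|)\,D_w(c).$$
Thus $N_w-N_{2w}=\frac34[N_w(1)-N_w(2)]+\frac14[N_w(2)-N_w(3)]$. By (9), for $w\le n$,
$$|N_w-N_{2w}|\le\mu\big[\tfrac32D_w(2)+2D_w(3)+\tfrac12D_w(4)\big]+\frac\Lambda{\mu w}\le12\mu D_{4w}+\frac{\Lambda}{\mu w}.\tag{10}$$

*Step 3: summing over scales.* If $p\le\Lambda/n$, then (3) already holds. Otherwise $w_0=\lceil\sqrt{\Lambda n/p}\,\rceil$ satisfies $w_0\le n$ and $w_0\le2\sqrt{\Lambda n/p}$. Put $w_l=2^lw_0$. Let $J$ be the least index with $w_J>n$, so that $1\le J\le\log_2(2n)$.

Let $N^*=\sup_{l\ge0}|N_{w_l}|$, which is finite by (7). Since $\Gamma\ge0$, (7) also gives $D_{4w_l}\le4pw_l/n+N^*$. For $l<J$, apply (10) with $\mu=2^{-l}/48$:
$$|N_{w_l}-N_{w_{l+1}}|\le2^{-l-2}N^*+\frac{pw_0}{n}+\frac{48\Lambda}{w_0}\le2^{-l-2}N^*+50\sqrt{\frac{\Lambda p}{n}}.$$
For $l\ge J$, (7) gives $|N_{w_l}|\lesssim\sqrt{\Lambda p/n}$. Telescoping up to level $J$ therefore yields
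$$N^*\le\tfrac12N^*+CJ\sqrt{\Lambda p/n}.$$
Using (7) at $w_0$, together with $D_{w_0}\ge0$, we obtain
$$\epsilon p\le\Gamma\le\frac{pw_0}{n}+N^*\lesssim J\sqrt{\Lambda p/n}.$$
Hence $p\lesssim J^2\Lambda/(n\epsilon^2)$, which implies (3). Finally,
$$\mathcal G^2\le\frac1n+\int_{n^{-1/2}}^12\epsilon\,(m\otimes m)\{\gamma>\epsilon\}\,d\epsilon\lesssim\frac{\sqrt K\ln^{9/2}(Kn)}{n}.\qquad∎$$

## VI. Proofs of the lower bounds

### A. Attainment in Theorem 1

For EF, give everyone $o_1$ if $U_n>0$, and $o_0$ otherwise. This rule depends only on the counts of the reports and causes no envy. By (4) its gain is $g_n$.

For EF-TB, let $k^*$ be the least maximizer of $U_n-U_k$ over $0\le k\le n$. Ranks $i\le k^*$ receive $o_0$. Each rank $i>k^*$ receives whichever of $o_1,o_0$ its report prefers, with ties resolved in favor of $o_1$. This satisfies (1) at every profile.

Both $t$ and $s$ receive $o_1$ above rank $k^*$, so $\sum_iW_i\langle u_t,y_i\rangle=U_n-U_{k^*}$. By (4), time reversal and Lemma 1, the gain is $\bar g_n$. ∎

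### B. A family of hard environments

**Proposition 1.** Let $L\ge1$ be an integer and let $Q\in\{1,2,4,\dots\}$, with $LQ^2\ge2$ and $LQ^3\le n$. There is an environment with $(2Q^2)^L$ outcomes and an EF-TB mechanism for which $\mathcal G\gtrsim\sqrt{LQ/n}$. If $Q=1$, the mechanism is EF.

*Proof.* Take the Sylvester–Hadamard matrix of order $Q^2$. Its rows are orthogonal sign vectors, and one of them is all ones. Let $\mathcal H$ consist of these rows and their negatives.

The type space is $T=[L]\times[Q^2]$, with the uniform prior. An outcome is a tuple $(h_1,\dots,h_L)\in\mathcal H^L$, and type $(l,v)$ values it at $(1+h_l(v))/2$.

For every $A\subseteq T$ and $q\in[Q]$ there is a lottery $x(q,A)$ with
$$\langle u_t,x(q,A)\rangle=\frac12+\frac{q-\mathbb 1_A(t)}{4Q}\qquad\text{for all }t\in T.\tag{11}$$
To see this, fix $l$ and expand in the rows of the matrix. By Parseval's identity, the coefficients of $\mathbb 1_A(l,\cdot)$ have squares summing to at most one. Their absolute values therefore sum to at most $Q$. The constant vector $q$ has a single coefficient $q\le Q$. Hence $(q-\mathbb 1_A(l,\cdot))/(2Q)$ lies in the convex hull of $\mathcal H$. Drawing each $h_l$ independently with this mean gives (11).

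Let $w=\lfloor n/Q\rfloor$, so that $w\ge|T|$ and $w\ge n/(2Q)$. For $q\in[Q]$, block $q$ consists of the ranks $(q-1)w+1,\dots,qw$. Let $n_{q,t}$ count the reports of type $t$ in this block, and put $A_q=\{t:n_{q,t}>w/|T|\}$.

Everyone in block $q$ receives $x(q,A_q)$. Ranks above $Qw$ receive the all-ones outcome, which every type values at one. By (11), every type weakly prefers the lottery of a higher block, so (1) holds. If $Q=1$, all agents receive the same lottery, which depends only on the counts, so the mechanism is EF.

Let $\bar u=\int u_t\,m(dt)$. By (2) and (11),
$$\mathcal G\ge\iint\gamma\,dm\,dm=\frac1n\sum_{i=1}^n\mathbb E\langle\bar u-u_{\tau_i},y_i\rangle=\frac1{4Qn}\sum_{q=1}^Q\sum_{t\in T}\mathbb E\Big(n_{q,t}-\frac w{|T|}\Big)_+ .$$
Each $n_{q,t}$ is binomial, with variance at least $w/(2|T|)\ge1/2$. Lemma 5 with $c=1$ shows that each expectation is $\gtrsim\sqrt{w/|T|}$. Therefore $\mathcal G\gtrsim\sqrt{|T|w}/n\gtrsim\sqrt{LQ/n}$. ∎

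### C. Proof of Theorem 3

Apply Theorem 1 and Corollary 1 with two outcomes and two equally likely types. This gives
$$\mathcal G_{\rm TB}(n,K)\ge\mathcal G_{\rm EF}(n,K)\gtrsim n^{-1/2}\qquad(K\ge2).$$
So the bound of Proposition 1 is also available when $L=Q=1$.

For part 1, take $Q=1$ and $L=n\wedge\lfloor\log_2K\rfloor$.

For part 2, take $L=1$, and let $Q$ be the largest power of two with $2Q^2\le K$ and $Q^3\le n$. Then $Q\gtrsim\sqrt K\wedge n^{1/3}$, and $\sqrt{Q/n}$ has the required size.

Part 3 follows from part 2 when $K\le2n$. When $K>2n$, take $L=n\wedge\lfloor\ln K/\ln(2n)\rfloor$, and let $Q$ be the largest power of two with $LQ^3\le n$. Then $(2Q^2)^L\le(2n)^L\le K$, and
$$\sqrt{\frac{LQ}n}\gtrsim\Big(\frac Ln\Big)^{1/3}\gtrsim1\wedge\Big(\frac{\ln K}{n\ln n}\Big)^{1/3}\gtrsim\frac{\rho(n,K)}{\ln^{1/3}n}.\qquad∎$$

## Appendix A. Auxiliary lemmas

**Lemma 5.** Let $U$ be a sum of $k$ i.i.d. centered variables, each with variance $v>0$ and absolute value at most $c$. Then
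$$\mathbb EU_+\ge\frac{kv}{2\sqrt{3kv+c^2}}.$$

**Lemma 6 (Bernstein's inequality [15]).** Let $U$ be a sum of independent centered variables, each of absolute value at most $c$, with $\operatorname{Var}U\le v$. Then, for $\mu>0$,
$$\mathbb P(|U|>\mu)\le2\exp\Big(-\frac{\mu^2}{2v+2c\mu/3}\Big).$$

The last lemma is a regularized form of the outlier removal of Blum, Frieze, Kannan and Vempala [17] and Dunagan and Vempala [18].

**Lemma 7.** Let $a:T\to[0,1]^d$ and $E\subseteq T$ be measurable, and let $w,\theta>0$. There is a measurable $F\subseteq E$ such that, with $M=\mathrm{Id}+w\int_Faa^\top dm$,
$$a(t)^\top M^{-1}a(t)\le\theta\quad\text{for all }t\in F,\qquad w\,m(E\setminus F)\le\frac{d\ln(1+w)}{\theta}.$$
If the indicator of $E$ is jointly measurable in $t$ and a parameter, then so is that of $F$.

## Appendix B. Proof of Lemma 3

Put $\lambda=\ln(2dw)\ge1$ and $\theta=\mu^2/(10\lambda)$. We first write $e(s)$, up to a small remainder, as a combination of the vectors $a(\tau_i)$, $i\in R$, with coefficients at most $\mu$. We then use the hypothesis $\delta_{ji}\ge0$.

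*Step 1: the coefficients.* Fix $s$. Apply Lemma 7 to $E=\{t:\kappa(t,s)=1\}$ to obtain $F$ and $M$, which are not random. Write $e(s)=Z+Z'$, where
$$Z=\sum_{i\in S}\Big(\mathbb 1_F(\tau_i)a(\tau_i)-\int_Fa\,dm\Big)$$
and $Z'$ is the same sum with $E\setminus F$ in place of $F$. Note that $\operatorname{Cov}Z\preceq M-\mathrm{Id}\preceq M$. Define
$$\psi_s(t)=\mathbb 1_F(t)\,a(t)^\top M^{-1}Z,\qquad\tilde\psi_s(t)=\psi_s(t)\,\mathbb 1\{|\psi_s(t)|\le\mu\}.$$
These random functions depend only on the types in $S$, and $|\tilde\psi_s(t)|\le\mu\,\kappa(t,s)$. The definition of $M$ gives
$$w\int\psi_s\,a\,dm=Z-M^{-1}Z,\qquad w\,\mathbb E\int\psi_s^2\,dm\le\mathbb E[Z^\top M^{-1}Z]\le d.\tag{12}$$

For $t,t'\in F$, Cauchy–Schwarz gives $|a(t)^\top M^{-1}a(t')|\le\theta$. So for $t\in F$, $\psi_s(t)$ is a sum of independent centered terms bounded by $2\theta$. Its variance is at most $a(t)^\top M^{-1}a(t)\le\theta$. By Lemma 6,
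$$\mathbb P(|\psi_s(t)|>\mu)\le2\exp\Big(-\frac{3\mu^2}{10\theta}\Big)=2e^{-3\lambda}\le\frac1w.\tag{13}$$

*Step 2: the remainder.* Let $r(s)=e(s)-\sum_{i\in R}\tilde\psi_s(\tau_i)a(\tau_i)$. By (12),
$$r(s)=Z'+M^{-1}Z+w\int(\psi_s-\tilde\psi_s)\,a\,dm+\Big(w\int\tilde\psi_s\,a\,dm-\sum_{i\in R}\tilde\psi_s(\tau_i)a(\tau_i)\Big).$$
We bound the expected $\ell_\infty$-norms of the four terms.

- By Lemmas 2 and 7, the first is at most $\sqrt{8\lambda\cdot d\lambda/\theta}=\sqrt{80d}\,\lambda^{3/2}/\mu$.
- The second is at most $\sqrt d$, because $\mathbb E\|M^{-1}Z\|_2^2\le\operatorname{tr}M^{-1}\le d$.
- By Cauchy–Schwarz, (12) and (13), the third is at most $w\sqrt{d/w}\,\sqrt{1/w}=\sqrt d$.
- For the fourth, condition on the types in $S$ and apply Lemma 2. Jensen's inequality and (12) then give $\sqrt{8\lambda d}$.

Consequently, uniformly in $s$,
$$\mathbb E\|r(s)\|_\infty\lesssim\sqrt d\,\lambda^{3/2}/\mu.\tag{14}$$

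*Step 3: cancellation between $B$ and $B'$.* Substitute $\langle a(\tau_i),\xi_j\rangle=\delta_{ji}-\langle b(\tau_j),\zeta_i\rangle$. With $j$ ranging over $B\cup B'$ and $i$ over $R$,
$$\begin{aligned}\sum_j\eta_j\langle e(\tau_j),\xi_j\rangle={}&\sum_j\eta_j\langle r(\tau_j),\xi_j\rangle+\sum_{j,i}\eta_j\tilde\psi_{\tau_j}(\tau_i)\,\delta_{ji}\\&-\sum_i\Big\langle\sum_j\eta_j\tilde\psi_{\tau_j}(\tau_i)\,b(\tau_j),\ \zeta_i\Big\rangle.\end{aligned}$$

Each $\tau_j$ is independent of the types in $S\cup R$. So by (14), the first sum has expected absolute value $\lesssim w\sqrt d\,\lambda^{3/2}/\mu$.

Since $\delta_{ji}\ge0$, the second sum has absolute value at most $\mu\sum_{j,i}\kappa(\tau_i,\tau_j)\delta_{ji}$.

For the third, fix $i$ and condition on $\tau_i$ and on the types in $S$. The vectors $\tilde\psi_{\tau_j}(\tau_i)b(\tau_j)$ are then i.i.d., and their means cancel because $\sum_j\eta_j=0$. Apply Lemma 2 to $B$ and to $B'$, and then use Jensen's inequality and (12):
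$$\mathbb E\Big\|\sum_j\eta_j\tilde\psi_{\tau_j}(\tau_i)\,b(\tau_j)\Big\|_\infty\le2\Big(8\lambda w\,\mathbb E\iint\psi_s(t)^2\,m(dt)\,m(ds)\Big)^{1/2}\le2\sqrt{8\lambda d}.$$
Since $\|\zeta_i\|_1\le1$, the third sum has expected absolute value at most $2w\sqrt{8\lambda d}$. Adding the three estimates proves the lemma. ∎

## Appendix C. Proofs of auxiliary lemmas

*Proof of Lemma 5.* We have $\mathbb EU^2=kv$ and $\mathbb EU^4\le kc^2v+3k^2v^2$. Hölder's inequality gives $\mathbb E|U|\ge(\mathbb EU^2)^{3/2}/(\mathbb EU^4)^{1/2}$. The claim follows from $\mathbb EU_+=\mathbb E|U|/2$. ∎

*Proof of Lemma 7.* Start with $F_0=E$, and define
$$M_k=\mathrm{Id}+w\int_{F_k}aa^\top dm,\qquad F_{k+1}=\{t\in F_k:a(t)^\top M_k^{-1}a(t)\le\theta\}.$$
By concavity of $\ln\det$,
$$\ln\det M_k-\ln\det M_{k+1}\ge\operatorname{tr}\big[M_k^{-1}(M_k-M_{k+1})\big]\ge\theta w\,m(F_k\setminus F_{k+1}).$$
Every $\ln\det M_k$ is nonnegative. The diagonal entries of $M_0$ are at most $1+w$, so $\ln\det M_0\le d\ln(1+w)$. Summing over $k$ gives the measure bound for $F=\bigcap_kF_k$.

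Since $M_k\to M$, the inequality $a(t)^\top M_k^{-1}a(t)\le\theta$ passes to the limit for each $t\in F$. Every step preserves joint measurability. ∎
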